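\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stein's square function via the heat kernel]{Stein's square function on M\'etivier groups via the complex-time heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

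\begin{abstract}
We give a short proof of Singh's theorem that Stein's square function for the sub-Laplacian on a M\'etivier group is bounded on $L^p$ under a smoothness condition governed by the topological dimension. Restriction estimates and Laguerre expansions are replaced by two direct consequences of Mehler's formula. For $p>2$ the proof covers the range $p\ge 2d_1/(d_1-2)$, where $d_1$ is the dimension of the first layer. This range contains Singh's and has no exceptional dimensions. The same kernel estimates yield his results for $1<p<2$ and his weak-type $(1,1)$ bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Stein's square function}
Let $S_t^\alpha=(1+t^{-2}\Delta)_+^\alpha$ be the Bochner-Riesz means on $\R^n$, $n\ge2$. To study their pointwise convergence, Stein \cite{St58} introduced the square function
\[
\fS^\alpha f=\Big(\int_0^\infty|\partial_tS_t^\alpha f|^2\,t\,dt\Big)^{1/2}.
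\]
For $1<p\le2$ it is bounded on $L^p$ if $\alpha>n(\frac1p-\frac12)+\frac12$, see \cite{Su}. For $p>2$ the conjectured condition is $\alpha>\max\{n(\frac12-\frac1p),\frac12\}$. Its sufficiency was proved by Carbery \cite{Ca} in the plane, and by Christ \cite{Ch} and Seeger \cite{Se} for $p\ge\frac{2(n+1)}{n-1}$ by means of the Stein-Tomas theorem. For larger ranges of $p$ see \cite{LRS,GOW}.

M\"uller-Stein \cite{MS} and Hebisch \cite{He} discovered that in multiplier theorems on Heisenberg groups the role of $n$ is played by the topological dimension, and not by the larger homogeneous dimension. Building on restriction type estimates of Niedorf \cite{Ni}, Singh \cite{Si} recently proved a result of this kind for Stein's square function on M\'etivier groups. Our aim is to give a simpler proof of it.

\subsection{Stein's square function on M\'etivier groups}
Let $G$ be a two-step stratified group with Lie algebra $\mathfrak g_1\oplus\mathfrak g_2$, and put
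\[
d_i=\dim\mathfrak g_i,\qquad d=d_1+d_2,\qquad Q=d_1+2d_2 .
\]
Fix bases $X_1,\dots,X_{d_1}$ and $T_1,\dots,T_{d_2}$ of the two layers and declare them orthonormal. For $\lambda\in\mathfrak g_2^*\cong\R^{d_2}$ define the skew-symmetric matrix $J_\lambda$ by $\langle J_\lambda x,x'\rangle=\lambda([x,x'])$. We assume throughout that $G$ is a \emph{M\'etivier group}, which means that $J_\lambda$ is invertible for $\lambda\ne0$. In particular $d_1$ is even. With $\cL=-(X_1^2+\dots+X_{d_1}^2)$, set
\[
\fS^\alpha(\cL)f=\Big(\int_0^\infty\big|\partial_t(1-t^{-2}\cL)_+^\alpha f\big|^2\,t\,dt\Big)^{1/2},
\]
where the derivative is taken on the multiplier. We prove the following two theorems.

\begin{theorem}\label{thm:large}
Let $p=2$ or $\frac{2d_1}{d_1-2}\le p<\infty$. If $\alpha>\max\{d(\frac12-\frac1p),\frac12\}$, then
\[
\|\fS^\alpha(\cL)f\|_{L^p(G)}\le C\|f\|_{L^p(G)} .
\]
\end{theorem}

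\begin{theorem}\label{thm:small}
If $1<p<2$ and $\alpha>d(\frac1p-\frac12)+\frac12$, then $\fS^\alpha(\cL)$ is bounded on $L^p(G)$. If $\alpha>\frac{d+1}2$, then it is of weak-type $(1,1)$.
\end{theorem}

Theorem \ref{thm:small} is \cite[Theorem 1.3]{Si}. The main result \cite[Theorem 1.2]{Si} is Theorem \ref{thm:large} with $\frac{2d_1}{d_1-2}$ replaced by an exponent $\mathfrak p_G$. That exponent equals $\frac{2(d_2+1)}{d_2-1}$, except on groups not of Heisenberg type with $(d_1,d_2)=(4,3),(8,6),(8,7)$, where it takes the larger values $6,\frac{17}5,\frac{14}3$. For $x\neq0$ the linear map $\lambda\mapsto J_\lambda x$ is injective with values in $x^\perp$. Hence $d_1\ge d_2+1$, and
\[
\frac{2d_1}{d_1-2}\le\frac{2(d_2+1)}{d_2-1}\le\mathfrak p_G .
\]
Thus Theorem \ref{thm:large} contains Singh's theorem, and its range is strictly larger whenever $d_1>d_2+1$.

The proof in \cite{Si} combines truncated restriction estimates, weighted Plancherel estimates, finite propagation speed and a strong maximal function, and it ends with a case distinction on $(d_1,d_2)$. We use none of these. Our argument has three steps.
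\begin{enumerate}
\item \textbf{Complex time.} By Plancherel's theorem, $\fS^\alpha(\cL)$ is exactly a weighted square function of the heat semigroup at complex times (Lemma \ref{lem:identity}). This reduces matters to $e^{-(1+is)\cL}$ with $|s|\le R$.
\item \textbf{Dispersion.} The part of this operator with central frequency of size $\rho\ge1/R$ disperses like the Schr\"odinger group on $\R^{d_1}$ during time intervals of length about $1/\rho$ (Proposition \ref{prop:strichartz}).
\item \textbf{Confinement.} For $|s|\le R$, the kernel of the same part is essentially supported in a ball of radius $(R/\rho)^{1/2}$ (Proposition \ref{prop:kernel}).
\end{enumerate}
When $p\ge\frac{2d_1}{d_1-2}$, the small volume of this ball compensates for the number $R\rho$ of time intervals.

\begin{remark}\normalfont
\begin{enumerate}
\item Several of the ideas are borrowed. Pointwise comparison of square functions by Plancherel's theorem is due to Kaneko and Sunouchi \cite{KS}, and Kriegler and Weis \cite{KW} relate multiplier theorems to $L^2$ averages of analytic semigroups. Spatial localization followed by H\"older's inequality is the method of Fefferman and Stein \cite{Fe}, used here in the weighted form of \cite{Ch,Si}. The dyadic decomposition of the central frequency is that of \cite{Ni,Si}. The $TT^*$ argument on short time intervals is familiar from \cite{BGT}, and local dispersive estimates on Heisenberg groups were derived from the heat kernel formula in \cite{BG}. Yang \cite[Section 2.1]{Ya} differentiates Mehler's formula in matrix form to localize the kernel at radius $R$ on any two-step group. Lemma \ref{lem:holo} below exploits the M\'etivier condition to reach the smaller radius.
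\item On the Heisenberg group $\mathbb H_n$ one has $\mathfrak p_G=\infty$. There M\"uller, Niedorf, Seeger and Stovall \cite{MNSS} proved a square function estimate for the wave operator for $p>\frac{4(n+1)}{2n-1}$. They use a parametrix, together with short time intervals and $TT^*$ arguments for Fourier integral operators. Our exponent $\frac{2n}{n-1}$ equals theirs for $n=2$ and is smaller for $n\ge3$. However, their estimate has no $\epsilon$-loss and includes $n=1$, and we recover neither feature.
\end{enumerate}
\end{remark}

\noindent\textbf{Notational conventions:}
\begin{itemize}
\item Constants $C,c>0$ may depend on $G$, on the exponents and on $\epsilon$, but never on $R$, $j$, $z$ or the functions being estimated. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$.
\item Convolution is $f*K(g)=\int_Gf(h)K(h^{-1}g)\,dh$. The kernel of a left-invariant operator is the function $K$ for which it equals $f\mapsto f*K$.
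\item $L^p$ inequalities are proved for $f\in L^2\cap L^p$ and extend by density.
\end{itemize}

\medskip
\noindent\textbf{Structure of the article:}
Section \ref{sec:prelim} lists the classical facts that we quote and proves the dispersion and confinement estimates. Section \ref{sec:square} contains the proofs of Theorems \ref{thm:large} and \ref{thm:small}. Section \ref{sec:appl} records an application to spectral multipliers.

\section{Preliminaries and estimates for the heat kernel}\label{sec:prelim}

\subsection{Preliminaries on M\'etivier groups}
We use exponential coordinates $g=(x,u)\in\R^{d_1}\times\R^{d_2}$ and the dilations $\delta_r(x,u)=(rx,r^2u)$, so that $\cL(f\circ\delta_r)=r^2(\cL f)\circ\delta_r$. Let $\|g\|\sim|x|+|u|^{1/2}$ be the sub-Riemannian distance from $g$ to the identity. It is symmetric and subadditive, and the ball $B(a,r)=\{g:\|a^{-1}g\|<r\}$ has measure $cr^Q$. Let $\cM$ be the uncentered Hardy-Littlewood maximal operator over these balls, and put $\cM_r\omega=(\cM(\omega^r))^{1/r}$. By the maximal theorem, $\cM_r$ is bounded on $L^q(G)$ for $1\le r<q$.

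The matrix $H_\lambda=iJ_\lambda$ is Hermitian and depends linearly on $\lambda$. By the M\'etivier condition and homogeneity, its eigenvalues $\pm b_1,\dots,\pm b_{d_1/2}$ satisfy
\begin{equation}\label{eq:met}
b_k\sim|\lambda| .
\end{equation}
Let $\cK_z$ be the kernel of $e^{-z\cL}$, and let $\cK_z^\lambda(x)=\int\cK_z(x,u)e^{-i\langle\lambda,u\rangle}du$. Let $E$ be the entire function $E(\xi)=\xi^{-1}\sinh\xi$. We quote three classical results.

\smallskip
\noindent\emph{Mehler's formula} (\cite{Cy}, \cite[Proposition 4]{MM}). The kernel $\cK_1$ is a Schwartz function, and for $\re z>0$
\begin{equation}\label{eq:mehler}
\cK_z^\lambda(x)=(4\pi z)^{-d_1/2}\prod_{k=1}^{d_1/2}E(zb_k)^{-1}\,\exp\Big(-\tfrac14\langle A_z(\lambda)x,x\rangle\Big),
\end{equation}
where $A_z(\lambda)=H_\lambda\coth(zH_\lambda)=z^{-1}\cosh(zH_\lambda)E(zH_\lambda)^{-1}$.

\smallskip
\noindent\emph{The Littlewood-Paley inequality} (\cite[Chapter IV, Theorem 10]{St70}). For $1<p<\infty$,
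\begin{equation}\label{eq:LP}
\|\cG f\|_{L^p}\lesssim\|f\|_{L^p},\qquad\text{where}\quad \cG f=\Big(\int_0^\infty|\sigma\cL e^{-\sigma\cL}f|^2\,\frac{d\sigma}\sigma\Big)^{1/2}.
\end{equation}

\smallskip
\noindent\emph{The Calder\'on-Zygmund theorem} (\cite[Chapter I, \S5 and \S6.4]{St93}). Let $\cH$ be a separable Hilbert space and $\bK\in L^1(G;\cH)$. Suppose that $\|f*\bK\|_{L^2(G;\cH)}\le A\|f\|_{L^2}$ for all $f$, and that
\begin{equation}\label{eq:CZ}
\sup_{h\in G}\int_{\|g\|>2\|h\|}|\bK(h^{-1}g)-\bK(g)|_\cH\,dg\le A .
\end{equation}
Then $f\mapsto|f*\bK|_\cH$ is of weak-type $(1,1)$ with constant $C_GA$.

\smallskip
We now decompose the central frequency. Fix $R\ge1$ and a smooth function $\chi:\R^{d_2}\to[0,1]$ which equals $1$ for $|\lambda|\le1$ and vanishes for $|\lambda|\ge2$. For $j\ge0$ put
\[
\rho_j=2^j/R,\qquad r_j=(R/\rho_j)^{1/2}=2^{-j/2}R .
\]
Let $\chi_0(\lambda)=\chi(\lambda/\rho_0)$ and $\chi_j(\lambda)=\chi(\lambda/\rho_j)-\chi(\lambda/\rho_{j-1})$ for $j\ge1$. Then $\sum_j\chi_j=1$, and $|\lambda|+1/R\sim\rho_j$ on the support of $\chi_j$. The topological dimension enters through the identity
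\begin{equation}\label{eq:volume}
\rho_j^{d_2}\,r_j^Q=2^{-jd_1/2}R^d .
\end{equation}
Write $\bT=(-iT_1,\dots,-iT_{d_2})$. The operator $\chi_j(\bT)$ is a self-adjoint Fourier multiplier in $u$ which commutes with $\cL$, and the kernel of $e^{-z\cL}\chi_j(\bT)$ is
\begin{equation}\label{eq:piece}
\cK_{z,j}(x,u)=(2\pi)^{-d_2}\int\chi_j(\lambda)\,\cK_z^\lambda(x)\,e^{i\langle\lambda,u\rangle}\,d\lambda .
\end{equation}

\subsection{$L^2\to L^q$ Strichartz type estimates}

\begin{proposition}\label{prop:strichartz}
Let $2/d_1<\theta<1$ and $1-2/q=\theta$. Then
\begin{equation}\label{eq:strichartz}
\int_{-R}^R\|e^{-(1+is)\cL}\chi_j(\bT)f\|_{L^q}^2\,ds\lesssim2^j\rho_j^{d_2\theta}\|f\|_{L^2}^2 .
\end{equation}
Moreover, on every M\'etivier group,
\begin{equation}\label{eq:L2}
\|\cK_{z,j}\|_{L^2}^2\lesssim\rho_j^{d_2}\qquad\text{for }\re z\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
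For $\xi=\xi_1+i\xi_2$ we have
\[
|\sinh\xi|^2=\sinh^2\xi_1+\sin^2\xi_2,\qquad \re\coth\xi=\frac{\sinh2\xi_1}{2|\sinh\xi|^2}.
\]
The second formula shows that the exponential in \eqref{eq:mehler} has modulus at most $1$. The first shows that $|E(\xi)|^2\ge\frac12$ if $|\xi_2|\le1$. Take $c_0$ so small that $b_k\le\rho_j/c_0$ on the support of $\chi_j$. Integrating \eqref{eq:mehler} in $\lambda$ gives
\begin{equation}\label{eq:disp}
\|e^{-z\cL}\chi_j(\bT)^2\|_{L^1\to L^\infty}\lesssim\rho_j^{d_2}|z|^{-d_1/2}\qquad\text{if }\re z>0,\ |\im z|\le c_0/\rho_j .
\end{equation}
For $U=e^{-z\cL}\chi_j(\bT)$ we have $\|\cK_{z,j}\|_{L^2}^2=\|U\|_{L^2\to L^\infty}^2=\|UU^*\|_{L^1\to L^\infty}$. So \eqref{eq:L2} is \eqref{eq:disp} at the real time $2\re z$.

Next put $U_s=e^{-(1+is)\cL}\chi_j(\bT)$, and let $I$ be an interval of length $c_0/\rho_j$. Interpolating \eqref{eq:disp} with the trivial $L^2$ bound, we obtain
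\[
\|U_{s'}U_s^*\|_{L^{q'}\to L^q}\lesssim\rho_j^{d_2\theta}(1+|s-s'|)^{-d_1\theta/2},\qquad s,s'\in I .
\]
Since $d_1\theta/2>1$, Young's inequality yields
\[
\Big\|\int_IU_s^*v_s\,ds\Big\|_{L^2}^2=\int_I\int_I\langle U_{s'}U_s^*v_s,v_{s'}\rangle\,ds\,ds'\lesssim\rho_j^{d_2\theta}\int_I\|v_s\|_{L^{q'}}^2\,ds .
\]
By duality, $\int_I\|U_sf\|_{L^q}^2ds\lesssim\rho_j^{d_2\theta}\|f\|_{L^2}^2$. Finally, $[-R,R]$ is covered by $O(R\rho_j)=O(2^j)$ such intervals.
\end{proof}

\subsection{Pointwise kernel estimates}
Let $Z_R=\{z\in\mathbb C:\re z\ge1,\ |z|\le5R\}$. The next proposition says that $\cK_{z,j}$ is negligible outside a ball of radius slightly larger than $r_j$.

\begin{proposition}\label{prop:kernel}
Let $\epsilon>0$ and $\Phi_j(g)=r_j^{-Q}(1+\|g\|/r_j)^{-Q-2}$. For $z\in Z_R$,
\[
|\cK_{z,j}(g)|\lesssim2^{-j}\Phi_j(g)\qquad\text{whenever }\|g\|\ge R^\epsilon r_j .
\]
\end{proposition}

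It follows from a bound for Mehler's formula at complex frequencies.

\begin{lemma}\label{lem:holo}
There is a constant $\kappa>0$ with the following property. Let $z\in Z_R$, $x\in\R^{d_1}$, $\lambda\in\R^{d_2}$ and $\rho=|\lambda|+1/R$. Then $\zeta\mapsto\cK_z^\zeta(x)$ extends holomorphically to the ball $\{\zeta\in\mathbb C^{d_2}:|\zeta-\lambda|<\kappa\rho/R\}$, and on this ball
\[
|\cK_z^\zeta(x)|\lesssim R^{d_1/2}e^{-c\rho|x|^2/R}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:kernel}, assuming Lemma \ref{lem:holo}]
On the support of $\chi_j$ we have $\rho/R\sim r_j^{-2}$. Each derivative of $\chi_j$ costs a factor $\rho_j^{-1}\le r_j^2$. Hence the lemma and Cauchy's estimates give
\[
|\partial_\lambda^\beta(\chi_j(\lambda)\cK_z^\lambda(x))|\lesssim_\beta r_j^{2|\beta|}R^{d_1/2}e^{-c|x|^2/r_j^2}.
\]
Integrating by parts in \eqref{eq:piece} and using \eqref{eq:volume}, we get for every $N$
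\[
|\cK_{z,j}(g)|\lesssim_NR^{d_1/2}\rho_j^{d_2}(1+\|g\|/r_j)^{-N}=R^{d+d_1/2}\,2^{-jd_1/2}\,r_j^{-Q}(1+\|g\|/r_j)^{-N}.
\]
Since $d_1\ge2$, it suffices to take $N\ge Q+2+(d+d_1/2)/\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holo}]
Extend $H_\zeta$ complex-linearly. In this proof the constants do not depend on $\kappa\in(0,1]$. For $\zeta$ in the ball,
\begin{equation}\label{eq:pert}
\|zH_\zeta-zH_\lambda\|\le C\kappa\rho,\qquad\|zH_\zeta^2-zH_\lambda^2\|\le C\kappa\rho^2 .
\end{equation}

\noindent\textbf{Estimate of the amplitude:}
Let $\nu$ be an eigenvalue of $H_\zeta$. Since $H_\lambda$ is Hermitian, it has an eigenvalue $b$ with $|z\nu-zb|\le C\kappa\rho$. We claim that $|E(z\nu)|\gtrsim1/R$ if $\kappa$ is small. Fix $c_1\in(0,1]$ such that $|\lambda|\le c_1/R$ implies $\|zH_\lambda\|\le\frac12$.
\begin{itemize}
\item If $|\lambda|\le c_1/R$, then $\rho\le2$. Thus $|z\nu|\le1$ for small $\kappa$, and $|E(z\nu)|\ge\frac12$.
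\item If $|\lambda|>c_1/R$, then $|\re(zb)|\ge|b|\gtrsim\rho$ by \eqref{eq:met}. Thus $|\re(z\nu)|\gtrsim\rho$ for small $\kappa$, while $|z\nu|\lesssim R\rho$. Therefore $|E(z\nu)|\ge|\re(z\nu)|/|z\nu|\gtrsim1/R$.
\end{itemize}
So the matrix $E(zH_\zeta)$ is invertible on the ball, $A_z(\zeta)$ is holomorphic there, and $\det E(zH_\zeta)^{-1}$ has a holomorphic square root of size $O(R^{d_1/2})$. At the real points of the ball, the product in \eqref{eq:mehler} is a continuous square root of the same zero-free function. The two roots therefore agree for a suitable choice of sign. This gives the extension, and since $|z|\ge1$ it only remains to estimate the exponential.

\smallskip
\noindent\textbf{Estimate of the exponential:}
We write the exponent as the action of a harmonic oscillator. The curve $\gamma(t)=tE(tzH_\zeta)E(zH_\zeta)^{-1}x$ in $\mathbb C^{d_1}$ satisfies
\[
\gamma''=z^2H_\zeta^2\gamma,\qquad\gamma(0)=0,\qquad\gamma(1)=x,\qquad\gamma'(1)=zA_z(\zeta)x .
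\]
Let $\langle\cdot,\cdot\rangle$ be the Hermitian product, linear in the first variable. Integration by parts gives
\[
\langle A_z(\zeta)x,x\rangle=\int_0^1\Big(z^{-1}|\gamma'|^2+\langle zH_\zeta^2\gamma,\gamma\rangle\Big)dt .
\]
Here $\re z^{-1}\ge(5R)^{-2}$. By \eqref{eq:met} and \eqref{eq:pert}, $\re\langle zH_\zeta^2\gamma,\gamma\rangle\ge(c|\lambda|^2-C\kappa\rho^2)|\gamma|^2$. Also $\int_0^1|\gamma|^2\le\int_0^1|\gamma'|^2$, because $\gamma(0)=0$. Hence, for small $\kappa$,
\begin{align*}
\re\langle A_z(\zeta)x,x\rangle
&\ge\int_0^1\Big(\frac{|\gamma'|^2}{50R^2}+\Big(\frac1{50R^2}+c|\lambda|^2-C\kappa\rho^2\Big)|\gamma|^2\Big)dt\\
&\gtrsim\int_0^1\big(R^{-2}|\gamma'|^2+\rho^2|\gamma|^2\big)\,dt
\ge\frac\rho R\int_0^12|\gamma||\gamma'|\,dt\ge\frac\rho R|x|^2 .\qedhere
\end{align*}
\end{proof}

\section{Square functions on M\'etivier groups}\label{sec:square}

For $R\ge1$ we consider the truncated square function
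\[
\fS_Rf=\Big(\int_0^\infty\int_{-R}^R|\sigma\cL e^{-\sigma(2+is)\cL}f|^2\,ds\,\frac{d\sigma}\sigma\Big)^{1/2}.
\]
Since $\int_0^\infty(\sigma\eta)^2e^{-4\sigma\eta}\,d\sigma/\sigma=\frac1{16}$ for $\eta>0$, the spectral theorem gives
\begin{equation}\label{eq:SR2}
\|\fS_Rf\|_{L^2}\le R^{1/2}\|f\|_{L^2}.
\end{equation}

\subsection{Truncated square function estimate for $p>2$}

\begin{proposition}\label{prop:large}
For $\frac{2d_1}{d_1-2}\le p<\infty$ and $\epsilon>0$,
\[
\|\fS_Rf\|_{L^p}\lesssim R^{d(\frac12-\frac1p)+\epsilon}\|f\|_{L^p}.
\]
\end{proposition}

We deduce this from a weighted inequality at a single scale.

\begin{lemma}\label{lem:weighted}
Let $2/d_1<\theta<1$ and $\epsilon>0$. For every weight $\omega\ge0$,
\[
\int_{-R}^R\int_G|e^{-(1+is)\cL}f|^2\,\omega\,dg\,ds\lesssim R^{d\theta+\epsilon}\int_G|f|^2\,\cM_{1/\theta}\omega\,dg .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:large}, assuming Lemma \ref{lem:weighted}]
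We have $1-2/p\ge2/d_1$, so the lemma applies to every $\theta\in(1-2/p,1)$. By dilation, it holds with the same constant when $\cL$ is replaced by $\sigma\cL$, $\sigma>0$. Apply this version to $\sigma\cL e^{-\sigma\cL}f$ and integrate against $d\sigma/\sigma$. With H\"older's inequality we get
\[
\int_G(\fS_Rf)^2\omega\lesssim R^{d\theta+\epsilon}\int_G(\cG f)^2\cM_{1/\theta}\omega\le R^{d\theta+\epsilon}\|\cG f\|_{L^p}^2\|\cM_{1/\theta}\omega\|_{L^{(p/2)'}} .
\]
Since $(p/2)'>1/\theta$, the maximal theorem and \eqref{eq:LP} bound this by $CR^{d\theta+\epsilon}\|f\|_{L^p}^2\|\omega\|_{L^{(p/2)'}}$. Take the supremum over $\|\omega\|_{L^{(p/2)'}}\le1$, with $\theta$ close to $1-2/p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
Fix $j\ge0$, and put $U_s=e^{-(1+is)\cL}\chi_j(\bT)$ and $\ell=R^\epsilon r_j$. For $a\in G$ let $f_a=f\mathbf 1_{B(a,2\ell)}$. By Proposition \ref{prop:kernel}, for $|s|\le R$ and $g\in B(a,\ell)$,
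\begin{equation}\label{eq:split}
|U_sf(g)|\le|U_sf_a(g)|+C2^{-j}(|f|*\Phi_j)(g).
\end{equation}

For the first term, let $1-2/q=\theta$. H\"older's inequality with exponents $q/2$ and $1/\theta$, followed by \eqref{eq:strichartz}, gives
\begin{align*}
\int_{-R}^R\int_{B(a,\ell)}|U_sf_a|^2\omega\,dg\,ds
&\lesssim2^j\rho_j^{d_2\theta}\|f_a\|_{L^2}^2\,\|\omega\|_{L^{1/\theta}(B(a,2\ell))}\\
&\lesssim2^j(\rho_j^{d_2}\ell^Q)^\theta\int_{B(a,2\ell)}|f|^2\cM_{1/\theta}\omega\,dg .
\end{align*}
By \eqref{eq:volume}, the factor in front of the last integral equals $2^{-j(d_1\theta/2-1)}R^{d\theta+\epsilon Q\theta}$.

For the second term, note that $\Phi_j$ is a decreasing function of $\|g\|$ with $\|\Phi_j\|_{L^1}\sim1$. By the Cauchy-Schwarz inequality and Fubini's theorem,
\[
\int_G(|f|*\Phi_j)^2\omega\lesssim\int_G|f|^2(\omega*\Phi_j)\lesssim\int_G|f|^2\cM\omega\le\int_G|f|^2\cM_{1/\theta}\omega .
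\]

Now square \eqref{eq:split} and integrate against $\omega\,dg\,ds$ over $B(a,\ell)\times[-R,R]$. Then integrate over $a\in G$ and divide by the measure of a ball of radius $\ell$. The result is
\[
\int_{-R}^R\int_G|U_sf|^2\omega\,dg\,ds\lesssim\Big(2^{-j(d_1\theta/2-1)}R^{d\theta+\epsilon Q\theta}+2^{-2j}R\Big)\int_G|f|^2\cM_{1/\theta}\omega\,dg .
\]
Since $d_1\theta/2>1$, the square roots of these bounds are summable in $j$. As $d\theta>1$ and $\epsilon$ is arbitrary, the lemma follows from the triangle inequality.
\end{proof}

\subsection{Weak-type $(1,1)$ estimate}

\begin{proposition}\label{prop:weak}
For every $\epsilon>0$, $\|\fS_Rf\|_{L^{1,\infty}}\lesssim R^{\frac{d+1}2+\epsilon}\|f\|_{L^1}$.
\end{proposition}

\begin{proof}
Let $0<\epsilon\le1$ and $\cH=L^2((0,\infty)\times[-R,R],\sigma^{-1}d\sigma\,ds)$. For $k\in\mathbb Z$, let $\bK_k$ be the $\cH$-valued kernel of the family $\mathbf 1_{[2^k,2^{k+1})}(\sigma)\,\sigma\cL e^{-\sigma(2+is)\cL}$. Then $\bK_0=\phi*\bP$, where $\phi=\cL\cK_1$ is a Schwartz function and
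\[
\bP(g)(\sigma,s)=\mathbf 1_{[1,2)}(\sigma)\,\sigma\,\cK_{2\sigma-1+i\sigma s}(g).
\]
The complex times occurring here lie in $Z_R$. Write $\bP=\sum_j\bP_j$ according to \eqref{eq:piece}.

By \eqref{eq:L2}, $\|\bP_j\|_{L^2(G;\cH)}^2\lesssim R\rho_j^{d_2}$. We use this and the Cauchy-Schwarz inequality on the ball $\|g\|<R^\epsilon r_j$. Outside the ball we use $|\bP_j|_\cH\lesssim R^{1/2}2^{-j}\Phi_j$, which follows from Proposition \ref{prop:kernel}. Since $1+\|g\|\le R(1+\|g\|/r_j)$, this gives
\[
\int_G|\bP_j(g)|_\cH(1+\|g\|)^\epsilon dg\lesssim R^{2\epsilon}\big(R^{1+\epsilon Q}\rho_j^{d_2}r_j^Q\big)^{1/2}+2^{-j}R^{\frac12+\epsilon}.
\]
Summing in $j$ with the help of \eqref{eq:volume}, we obtain
\[
\int_G|\bP(g)|_\cH(1+\|g\|)^\epsilon dg\lesssim A:=R^{\frac{d+1}2+(2+\frac Q2)\epsilon}.
\]

As $\phi$ is a Schwartz function, $\|\phi(h^{-1}\cdot)-\phi\|_{L^1}\lesssim\|h\|$. Therefore
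\[
\int_G|\bK_0(g)|_\cH(1+\|g\|)^\epsilon dg\lesssim A,\qquad\int_G|\bK_0(h^{-1}g)-\bK_0(g)|_\cH\,dg\lesssim A\|h\| .
\]
Up to an isometry of $\cH$, we have $\bK_k=2^{-kQ/2}\bK_0\circ\delta_{2^{-k/2}}$. Hence
\[
\int_{\|g\|>2\|h\|}|\bK_k(h^{-1}g)-\bK_k(g)|_\cH\,dg\lesssim A\min\big\{2^{-k/2}\|h\|,\,(2^{-k/2}\|h\|)^{-\epsilon}\big\}.
\]
It follows that $\sum_{|k|\le m}\bK_k$ satisfies \eqref{eq:CZ} with constant $CA$, uniformly in $m$. The required $L^2$ bound is \eqref{eq:SR2}. Apply the Calder\'on-Zygmund theorem and let $m\to\infty$ by monotone convergence. Since $\epsilon$ is arbitrary, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large} and Theorem \ref{thm:small}: Stein's square function}
The following identity connects $\fS^\alpha(\cL)$ with the truncated square functions.

\begin{lemma}\label{lem:identity}
Let $\alpha>\frac12$. There is a constant $c_\alpha>0$ such that for every $f\in L^2(G)$, almost everywhere on $G$,
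\begin{equation}\label{eq:identity}
\big(\fS^\alpha(\cL)f\big)^2=c_\alpha\int_0^\infty\int_\R(4+s^2)^{-\alpha}\,|\sigma\cL e^{-\sigma(2+is)\cL}f|^2\,ds\,\frac{d\sigma}\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Put $W(\tau)=\cL(\tau-\cL)_+^{\alpha-1}f$. The substitution $\tau=t^2$ gives
\[
\big(\fS^\alpha(\cL)f\big)^2=2\alpha^2\int_0^\infty|W(\tau)|^2\tau^{-2\alpha-1}d\tau .
\]
For $\eta>0$, the integral $\int_0^\infty\eta^2(\tau-\eta)_+^{2\alpha-2}\tau^{-2\alpha-1}d\tau$ is finite and independent of $\eta$. By the spectral theorem, $W$ is therefore a well-defined element of $L^2(G\times(0,\infty),\tau^{-2\alpha-1}dg\,d\tau)$. In particular, at almost every point of $G$ the function $e^{-2\sigma\tau}W(\tau)$ lies in $L^1(d\tau)\cap L^2(d\tau)$ for all $\sigma>0$.

The spectral theorem also gives the Laplace transform
\[
\int_0^\infty e^{-z\tau}W(\tau)\,d\tau=\Gamma(\alpha)z^{-\alpha}\cL e^{-z\cL}f,\qquad\re z>0 .
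\]
Plancherel's theorem on the line $z=\sigma(2+is)$, $s\in\R$, now yields
\[
2\pi\int_0^\infty e^{-4\sigma\tau}|W(\tau)|^2d\tau=\Gamma(\alpha)^2\sigma^{1-2\alpha}\int_\R(4+s^2)^{-\alpha}|\cL e^{-\sigma(2+is)\cL}f|^2ds .
\]
Multiply by $\sigma^{2\alpha}$ and integrate in $\sigma$, using $\int_0^\infty e^{-4\sigma\tau}\sigma^{2\alpha}d\sigma=\Gamma(2\alpha+1)(4\tau)^{-2\alpha-1}$.
\end{proof}

Splitting the $s$-integral in \eqref{eq:identity} dyadically, we obtain
\begin{equation}\label{eq:dom}
\fS^\alpha(\cL)f\lesssim\sum_{m\ge0}2^{-m\alpha}\,\fS_{2^m}f .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $L^p$ norms in \eqref{eq:dom}. For $p=2$ the series converges by \eqref{eq:SR2}, since $\alpha>\frac12$. For $p\ge\frac{2d_1}{d_1-2}$ it converges by Proposition \ref{prop:large} with $\epsilon<\alpha-d(\frac12-\frac1p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
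For $1<p<2$, Marcinkiewicz interpolation between Proposition \ref{prop:weak} and \eqref{eq:SR2} gives
\[
\|\fS_Rf\|_{L^p}\lesssim R^{d(\frac1p-\frac12)+\frac12+\epsilon}\|f\|_{L^p}.
\]
The first assertion follows from \eqref{eq:dom}. For the second, choose $\epsilon>0$ with $\alpha>\frac{d+1}2+2\epsilon$. By \eqref{eq:dom} and Proposition \ref{prop:weak}, for $t>0$,
\[
|\{\fS^\alpha(\cL)f>t\}|\le\sum_{m\ge0}\big|\{\fS_{2^m}f>c\,2^{m(\alpha-\epsilon)}t\}\big|\lesssim\sum_{m\ge0}2^{m(\frac{d+1}2+2\epsilon-\alpha)}\frac{\|f\|_{L^1}}t\lesssim\frac{\|f\|_{L^1}}t .\qedhere
\]
\end{proof}

\section{Application to spectral multipliers on M\'etivier groups}\label{sec:appl}

Square function estimates imply multiplier theorems by an argument of Carbery, Gasper and Trebels \cite{CGT}, also used in \cite[Section 4.1]{Si}. In this way Theorem \ref{thm:large} enlarges the range of $p$ in the multiplier theorem of \cite{Ni}. Fix a nonzero function $\varphi\in C_c^\infty(0,\infty)$ with $\varphi\ge0$, and put $\|F\|_{L^2_{\alpha,sloc}}=\sup_{t>0}\|\varphi F(t\cdot)\|_{L^2_\alpha(\R)}$, where $L^2_\alpha$ is the Sobolev space of order $\alpha$.

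\begin{corollary}
Let $\frac{2d_1}{d_1-2}\le p<\infty$ and $\alpha>d(\frac12-\frac1p)$. For every bounded continuous function $F$ on $(0,\infty)$,
\[
\|F(\cL)\|_{L^p\to L^p}=\|F(\cL)\|_{L^{p'}\to L^{p'}}\lesssim\|F\|_{L^2_{\alpha,sloc}} .
\]
\end{corollary}

\begin{proof}
Note that $\alpha>1$. The functions $m_\sigma(\eta)=\eta^{-1}e^{2\eta}\varphi(\eta)F(\eta/\sigma)$ satisfy $\|m_\sigma\|_{L^2_\alpha}\lesssim\|F\|_{L^2_{\alpha,sloc}}$, and by Fourier inversion
\[
\varphi(\sigma\cL)F(\cL)f=\frac1{2\pi}\int_\R\widehat{m_\sigma}(-s)\,\sigma\cL e^{-\sigma(2+is)\cL}f\,ds .
\]
The Cauchy-Schwarz inequality and \eqref{eq:identity} give
\[
\Big(\int_0^\infty|\varphi(\sigma\cL)F(\cL)f|^2\frac{d\sigma}\sigma\Big)^{1/2}\lesssim\|F\|_{L^2_{\alpha,sloc}}\,\fS^\alpha(\cL)f .
\]
Since $\cL$ is injective, $\int_0^\infty\varphi(\sigma\cL)\,\sigma\cL e^{-\sigma\cL}\,d\sigma/\sigma$ is a positive multiple of the identity. Hence
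\[
|\langle F(\cL)f,v\rangle|\lesssim\|F\|_{L^2_{\alpha,sloc}}\int_G\fS^\alpha(\cL)f\cdot\cG v\,dg .
\]
Now apply Theorem \ref{thm:large} to $f$, and \eqref{eq:LP} with exponent $p'$ to $v$. The equality of the two operator norms follows by duality and complex conjugation.
\end{proof}

\end{document}
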